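\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{mythm}{Theorem}
\newtheorem{myproposition}[mythm]{Proposition}
\renewcommand{\themythm}{\Alph{mythm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}

\title{How a weak magnetic field creates topological entropy in elliptic and in thin billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the magnetic billiard in a non-circular ellipse has positive topological entropy for all but finitely many fields below the minimal curvature of the boundary. This confirms, for those fields, the chaos observed numerically by Robnik and Berry. We also show that every table Hausdorff close to such an ellipse has positive entropy in every small non-zero field, and that every sufficiently thin convex table has positive entropy in every non-zero field below its minimal curvature. The main tool is a version of the Melnikov method which compares the fields $B$ and $-B$ and needs no small parameter.
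\end{abstract}

\section{Introduction}

Let $\Omega \subset \RR^2$ be a compact convex region whose boundary is smooth and has curvature $k>0$, and let $\kappa = \min k$. In a constant magnetic field $B$, a particle of unit speed follows circles of signed curvature $B$ and is reflected specularly at $\partial\Omega$. If $|B|<\kappa$, successive impacts define an area-preserving twist map $T_B$ of the annulus, the \emph{magnetic billiard map} \cite{robnik-berry, berglund-kunz}.

We write $h(\Omega,B)$ for the \emph{topological entropy} of $T_B$. It is positive exactly when $T_B$ has a horseshoe \cite{katok}. It vanishes for a disc in any field, and for an ellipse when $B=0$.

In 1985 Robnik and Berry \cite{robnik-berry} found numerically that a magnetic field makes the elliptic billiard chaotic. Bialy and Mironov \cite{bialy-mironov} proved that this billiard has no integral polynomial in the velocity, and conjectured that the disc is the only magnetic billiard that is integrable in any broader sense; see also Bialy's contribution to \cite{problems}. Bialy \cite{bialy} had shown that only in a disc can the whole annulus be foliated by invariant circles. Kozlova \cite{kozlova} proved non-integrability for the closely related problem of a slowly rotating ellipse.

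The absence of an integral does not by itself give a horseshoe. Without a field, horseshoes are known for large classes of perturbations of an ellipse \cite{drr} and for generic analytic tables \cite{bfls}. Such results must leave out exceptional shapes, since the ellipse is one. Here we find open sets of shapes in which a field creates a horseshoe with no exception. The reason is a symmetry: the shape enters the action evenly under reversal of time and the field enters oddly, so one cannot compensate for the other.

We call $\Omega$ a \emph{table}, and call the field \emph{weak} if $|B|<\kappa$. A \emph{diameter} is a chord of the greatest length $D$. Each diameter carries an orbit of period two in every weak field. A \emph{gap} is a maximal open arc of $\partial\Omega$ which contains no end of a diameter. An orbit with impact points $X_n$ which is heteroclinic between two diameters sweeps out the signed area
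\begin{equation}\label{EQNarea}
\cA = \frac12 \sum_{i\in\ZZ} (X_{2i}-X_{2i+2})\times X_{2i+1}.
\end{equation}
Our criterion for positive entropy is the failure of the following inequality.

\begin{myproposition}\label{THMcriterion}
Suppose that $0<B<\kappa$ and $h(\Omega,B)=0$, and let $I$ be a gap. Through each $s\in I$ pass heteroclinic orbits $x^{B}(s)$ of $T_B$ and $x^{-B}(s)$ of $T_{-B}$ whose even impact points cross $I$ anticlockwise from end to end. They satisfy
\[ \cA(x^{B}(s)) \le \cA(x^{-B}(s')) \qquad \text{for all } s,s'\in I. \]
\end{myproposition}

As $B\to0$ this becomes the usual condition that the Melnikov potential be constant. For an ellipse the potential can be calculated.

\begin{mythm}\label{THMellipse}
Let $E$ be an ellipse which is not a disc.
\begin{enumerate}
\item[(i)] There are a Hausdorff neighbourhood $\cU$ of $E$ and $B_0>0$ such that $h(\Omega,B)>0$ for every table $\Omega\in\cU$ and every weak field with $0<|B|<B_0$.
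\item[(ii)] We have $h(E,B)>0$ for all but finitely many weak fields. The same holds for each analytic table in $\cU$ which has only one diameter, provided that this diameter is a non-degenerate maximum of the chord length.
\end{enumerate}
\end{mythm}

The criterion is also effective for tables which are not assumed to be close to an integrable one.

\begin{mythm}\label{THMthin}
There is an absolute constant $\varepsilon_0>0$ such that every table with $\operatorname{area}(\Omega)\le\varepsilon_0D^2$ has $h(\Omega,B)>0$ in every non-zero weak field.
\end{mythm}

In particular $B=0$ is the only exception in theorem \ref{THMellipse}(ii) when the ellipse is sufficiently eccentric. The finiteness in that theorem depends on a magnetic form of Mather's glancing argument \cite{mather}, which applies to all tables.

\begin{mythm}\label{THMglancing}
If $\Omega$ is not a disc, there is $B_1<\kappa$ such that $h(\Omega,B)>0$ whenever $B_1<|B|<\kappa$. Hence the disc is the only table with zero entropy in every weak field.
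\end{mythm}

We expect that $h(\Omega,B)>0$ for every table other than a disc and every non-zero weak field, but we do not prove this. For ellipses of moderate eccentricity we have not excluded finitely many non-zero exceptions, and we say nothing about $|B|\ge\kappa$.

Section \ref{SECTmelnikov} sets up the variational framework and proves proposition \ref{THMcriterion}. In section \ref{SECTellipse} we calculate the Melnikov potential of the ellipse and prove theorems \ref{THMellipse} and \ref{THMglancing}. Thin tables are treated in section \ref{SECTthin}.

\section{Melnikov's method and reversal of the field}\label{SECTmelnikov}

\subsection{The generating function}\label{SECTgenerating}

The facts in this subsection are known \cite{berglund-kunz}; we recall them in the form that we need. Let $\gamma:\RR\to\partial\Omega$ be the anticlockwise parametrization by arc length, with period $\Lambda$. For $s<s'<s+\Lambda$, let $\ell$ be the length of the chord from $\gamma(s)$ to $\gamma(s')$. Let $\alpha,\alpha'\in(0,\pi)$ be the angles that it makes with the arc $\gamma([s,s'])$ at its two ends.

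Take the disc of radius $1/\kappa$ which touches $\Omega$, on the same side, at the point with normal angle $\varphi_0$. The support function $P$ of $\Omega$ about the centre of this disc solves $P''+P=1/k$, so
\begin{equation}\label{EQNblaschke}
\frac1\kappa-P(\varphi)=\int_{\varphi_0}^{\varphi}\Big(\frac1\kappa-\frac1k\Big)\sin(\varphi-t)\,dt\ \ge0,\qquad |\varphi-\varphi_0|\le\pi .
\end{equation}
Thus the disc contains $\Omega$, and
\[ \sin\alpha\ge\kappa\ell/2, \qquad \sin\alpha'\ge\kappa\ell/2 . \]
For $s'$ close to $s$ these inequalities are strict unless $k\equiv\kappa$ on $[s,s']$. Taking $\varphi=\varphi_0\pm\pi$ shows that $D<2/\kappa$ unless $\Omega$ is a disc.

Let $B$ be weak and put $\delta=\arcsin(B\ell/2)$. The minor arc of signed curvature $B$ from $\gamma(s)$ to $\gamma(s')$ meets the boundary at the angles
\[ \theta=\alpha-\delta,\qquad \theta'=\alpha'-\delta, \]
which lie in $(0,\pi)$. Set $\mu(\ell)=\cos2\delta/(\ell\cos\delta)$. Differentiation gives
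\begin{equation}\label{EQNangles}
\begin{aligned}
\partial_{s'}\theta&=\frac{\sin\theta'}{\ell\cos\delta}, &\qquad \partial_s\theta&=-k(s)+B\cos\theta+\mu\sin\theta,\\
\partial_{s}\theta'&=-\frac{\sin\theta}{\ell\cos\delta}, & \partial_{s'}\theta'&=k(s')-B\cos\theta'-\mu\sin\theta'.
\end{aligned}
\end{equation}
So $\theta$ increases from $0$ to $\pi$ as $s'$ runs from $s$ to $s+\Lambda$, and $T_B(s,\theta)=(s',\theta')$. This is a twist homeomorphism of $\partial\Omega\times[0,\pi]$ which is smooth in the interior and preserves $\sin\theta\,ds\,d\theta$. The boundary circles are fixed pointwise, with rotation numbers $0$ and $1$.

The map $(s,\theta)\mapsto(s,\pi-\theta)$ conjugates $T_{-B}$ to $T_B^{-1}$. Hence
\begin{equation}\label{EQNreversal}
h(\Omega,-B)=h(\Omega,B).
\end{equation}

On the strip $s\le s'\le s+\Lambda$ we define the generating function
\[ L(s,s')=g_B(\ell)-\frac B2\,\gamma(s)\times\gamma(s'),\qquad g_B(\ell)=\int_0^\ell\sqrt{1-B^2t^2/4}\;dt . \]
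The function $g_B$ is even in $B$ and strictly increasing on $[0,D]$. We have
\begin{equation}\label{EQNgenerating}
\begin{gathered}
\partial_1L=-\cos\theta+\frac B2\,(\gamma\times\dot\gamma)(s),\qquad
\partial_2L=\cos\theta'-\frac B2\,(\gamma\times\dot\gamma)(s'),\\
\partial_1\partial_2L=\frac{\sin\theta\sin\theta'}{\ell\cos\delta}>0 .
\end{gathered}
\end{equation}

\subsection{Invariant circles}

Zero entropy will be used only through the following result.

\begin{theorem}[Angenent \cite{angenent}; Birkhoff, see \cite{herman}]\label{THMangenent}
If $h(\Omega,B)=0$, then for every $\omega\in(0,1)$ the map $T_B$ has a homotopically non-trivial invariant circle with rotation number $\omega$.

Any homotopically non-trivial invariant circle in the open annulus is the graph of a Lipschitz function $\theta=\Theta(s)$. The Lipschitz constant is bounded while $B$ stays in a compact subset of $(-\kappa,\kappa)$ and the circle stays in a compact subset of the open annulus.
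\end{theorem}

We call these circles \emph{invariant graphs}. The dynamics on one is given by an increasing Lipschitz homeomorphism $f$ of $\RR$ with $s<f(s)<s+\Lambda$. The next lemma is the standard extremal property of such graphs.

\begin{lemma}\label{THMcalibration}
Given an invariant graph, let $u$ be a primitive of $\cos\Theta-\frac B2\gamma\times\dot\gamma$. There is a constant $c$ such that
\begin{equation}\label{EQNcalibration}
L(s,s')\le u(s')-u(s)+c \qquad (s\le s'\le s+\Lambda),
\end{equation}
with equality if and only if $s'=f(s)$. At any point $(s,\theta)$ of the graph, the lengths $\ell_-,\ell_+$ of the incoming and outgoing chords satisfy
\begin{equation}\label{EQNmirror}
\big(\mu(\ell_-)+\mu(\ell_+)\big)\sin\theta\le2\,\big(k(s)-B\cos\theta\big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{EQNgenerating}), $u'(s)=-\partial_1L(s,f(s))=\partial_2L(f^{-1}(s),s)$. Put $N(s,s')=L(s,s')-u(s')+u(s)$. Then
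\[ \partial_2N(s,s')=\partial_2L(s,s')-\partial_2L(f^{-1}(s'),s'), \]
which has the sign of $s-f^{-1}(s')$. So $N(s,\cdot)$ has a strict maximum at $f(s)$. Both partial derivatives of $N$ vanish along the graph of $f$, so $N$ is constant there. This is (\ref{EQNcalibration}).

It follows that $t\mapsto L(f^{-1}(s),t)+L(t,f(s))$ is maximal at $t=s$. By (\ref{EQNangles}) and (\ref{EQNgenerating}), its second derivative there is $\sin\theta$ times the left side of (\ref{EQNmirror}) minus the right side.
\end{proof}

\begin{definition}
A \emph{forward circle} is an invariant graph of rotation number $1/2$ on which $f^2(s)\ge s+\Lambda$ for all $s$. We let $Z(\Omega)$ be the set of weak fields for which there is a forward circle.
\end{definition}

\begin{lemma}\label{THMforward}
The set $Z(\Omega)$ is closed in $(-\kappa,\kappa)$. If $h(\Omega,B)=0$ then both $B$ and $-B$ lie in $Z(\Omega)$.
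\end{lemma}

\begin{proof}
The boundary of the annulus is fixed pointwise. So invariant graphs with rotation number in $[1/4,3/4]$ stay away from it, locally uniformly in $B$. By theorem \ref{THMangenent} and the Arzel\`a--Ascoli theorem they form a compact family, locally in $B$. The rotation number and the inequality $f^2(s)\ge s+\Lambda$ pass to limits, so $Z(\Omega)$ is closed.

If $h(\Omega,B)=0$, take invariant graphs with rotation numbers decreasing to $1/2$. On each of them $f^2(s)>s+\Lambda$, so any limit is a forward circle. By (\ref{EQNreversal}) the same applies to $-B$.
\end{proof}

\subsection{Proof of proposition \ref{THMcriterion}}

Let $\cD\subset\RR$ be the set of $s$ such that $\gamma(s)$ is an end of a diameter. A diameter is normal to the boundary, so its other end $\sigma(s)\in(s,s+\Lambda)$ is unique. We identify a gap with a component $I=(p,q)$ of $\RR\setminus\cD$, and write $p'=\sigma(p)$ and $q'=\sigma(q)$.

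\begin{definition}
Let $\cX(I)$ be the set of sequences $(x_n)_{n\in\ZZ}$ with the following properties.
\begin{itemize}
\item $x_{2i}-i\Lambda$ is non-decreasing in $i$, with limits $p$ at $-\infty$ and $q$ at $+\infty$.
\item $x_{2i+1}-i\Lambda$ is non-decreasing in $i$, with limits $p'$ at $-\infty$ and $q'$ at $+\infty$.
\end{itemize}
For $x\in\cX(I)$ put $X_n=\gamma(x_n)$ and $\ell_n=|X_{n+1}-X_n|$. Define $\cA(x)$ by (\ref{EQNarea}), and set
\[ \cG_B(x)=\sum_n\big(g_B(\ell_n)-g_B(D)\big)\in[-\infty,0],\qquad \cL_B=\cG_B-B\cA . \]
\end{definition}

The even points move monotonically, so the series for $\cA$ converges absolutely and $|\cA|\le\frac12\Lambda\max|\gamma|$.

\begin{lemma}\label{THMmaximum}
Let $B\in Z(\Omega)$, with $f$ the map on a forward circle, and let $I$ be a gap. For every $s\in I$ the orbit $x^B(s)=(f^n(s))_{n\in\ZZ}$ lies in $\cX(I)$. It maximizes $\cL_B$ on $\cX(I)$, and the maximum is finite.
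\end{lemma}

\begin{proof}
The derivative $u'$ is periodic. Applying (\ref{EQNcalibration}) twice gives, for any chord,
\[ 2g_B(\ell)=L(s,s')+L(s',s+\Lambda)\le u(\Lambda)-u(0)+2c . \]
Equality holds exactly when $s'=f(s)$ and $f(s')=s+\Lambda$. There is such a point, since the rotation number is $1/2$. So the right side equals $2g_B(D)$, the solutions of $f^2(s)=s+\Lambda$ are precisely the points of $\cD$, and $f=\sigma$ on $\cD$.

Since $f^2(s)\ge s+\Lambda$, it follows that $x^B(s)\in\cX(I)$. Also $\sigma$ is increasing, so
\begin{equation}\label{EQNorder}
p<q\le p'<q'\le p+\Lambda .
\end{equation}
Hence every $x\in\cX(I)$ has $x_n\le x_{n+1}\le x_n+\Lambda$.

Sum (\ref{EQNcalibration}) along $x$ from $n=-2K$ to $2K-1$, subtract $4Kg_B(D)$, and let $K\to\infty$. We obtain $\cL_B(x)\le u(q)-u(p)$, with equality for $x=x^B(s)$.
\end{proof}

Now suppose that $B>0$ and that both $B$ and $-B$ lie in $Z(\Omega)$. Put $x=x^B(s)$ and $x'=x^{-B}(s')$. As $\cG_B=\cG_{-B}$, lemma \ref{THMmaximum} gives
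\begin{align*}
\cG_B(x)-B\cA(x)&\ge\cG_B(x')-B\cA(x'),\\
\cG_B(x')+B\cA(x')&\ge\cG_B(x)+B\cA(x).
\end{align*}
All terms are finite. Adding, we find
\begin{equation}\label{EQNcriterion}
\cA(x^B(s))\le\cA(x^{-B}(s'))\qquad\text{for all } s,s'\in I .
\end{equation}
With lemma \ref{THMforward}, this proves proposition \ref{THMcriterion}.

\begin{remark}
No stable or unstable manifold has been perturbed, and the diameters may be degenerate or infinite in number. This is why Hausdorff closeness will be enough in theorem \ref{THMellipse}(i).
\end{remark}

\section{The ellipse}\label{SECTellipse}

\subsection{Calculation of the Melnikov potential}

Let $E$ be centred at the origin, with semi-axes $a>b$ and eccentricity $e$. The functionals above do not depend on how the boundary is parametrized, and in this subsection we use $\gamma(t)=(a\cos t,b\sin t)$. The interval $(0,\pi)$ is a gap. For $x\in\cX((0,\pi))$ write $x_n=\psi_n+n\pi$, so that $\psi_n\in[0,\pi]$ and $X_n=(-1)^n\gamma(\psi_n)$. Define $\lambda>0$ by $\tanh(\lambda/2)=e$.

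\begin{lemma}\label{THMfocal}
For $E$ we have $\cG_0\le-2ae$ on $\cX((0,\pi))$. For each $s\in(0,\pi)$ there is exactly one sequence $x^0(s)$ with $x_0=s$ which attains equality. The function $s\mapsto\cA(x^0(s))$ is not constant.
\end{lemma}

\begin{proof}
Let $C=(ae,0)$ be a focus, so that $|\gamma(\psi)\mp C|=a(1\mp e\cos\psi)$. Then
\[ \ell_n=\big|(\gamma(\psi_n)-C)+(\gamma(\psi_{n+1})+C)\big|\le2a-ae(\cos\psi_n-\cos\psi_{n+1}). \]
Summing gives $\cG_0\le-2ae$. Equality holds if and only if, for each $n$, the two vectors on the left point in the same direction. If $\psi_0\in(0,\pi)$, this forces all $\psi_n\in(0,\pi)$.

Write $\cos\psi=-\tanh t$ and $\sin\psi=\sech t$. Since $a=b\cosh(\lambda/2)$ and $ae=b\sinh(\lambda/2)$, the vector $\gamma(\psi)\mp C$ is a positive multiple of $(-\sinh(t\pm\lambda/2),1)$. So the condition for equality is $t_n=\tau+n\lambda$, where $\tau$ is determined by $s$. Along this orbit
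\[ \sin(\psi_{n+1}-\psi_n)=\frac{\sinh t_{n+1}-\sinh t_n}{\cosh t_n\cosh t_{n+1}}=e\,(\sech t_n+\sech t_{n+1}). \]
Therefore
\[ \cA(x^0(s))=-\frac{ab}2\sum_n\sin(\psi_{n+1}-\psi_n)=-abe\sum_n\sech(\tau+n\lambda). \]
The last sum has period $\lambda$ in $\tau$. Its first Fourier coefficient is
\[ \frac1\lambda\int_\RR\sech t\,\cos(2\pi t/\lambda)\,dt=\frac\pi\lambda\sech\frac{\pi^2}\lambda\neq0 . \qedhere \]
\end{proof}

\begin{proposition}\label{THMnear}
There are a Hausdorff neighbourhood $\cU$ of $E$ and $B_0>0$ such that, for $\Omega\in\cU$ and $0<B<B_0$, the fields $B$ and $-B$ do not both lie in $Z(\Omega)$.
\end{proposition}

\begin{proof}
Suppose that $\Omega_j\to E$ and $0<B_j\to0$, with $\pm B_j\in Z(\Omega_j)$. Parametrize $\partial\Omega_j$ by $r_j(t)(a\cos t,b\sin t)$. By convexity $r_j\to1$ uniformly, and the $r_j$ are uniformly Lipschitz. All diameters of $\Omega_j$ tend to the major axis of $E$, so $\Omega_j$ has a gap $I_j=(p_j,q_j)$ with $p_j\to0$ and $q_j\to\pi$.

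Fix $s\in(0,\pi)$ and a sign, and let $x^j=x^{\pm B_j}(s)\in\cX(I_j)$. We claim that $\cA(x^j)\to\cA(x^0(s))$. It is enough to prove this along subsequences for which $x^j$ converges termwise, to $x$ say.

Compare $x^j$ with the sequence which equals $x^0(s)$ for $|n|\le K$, and follows the two diameters at the ends of $I_j$ for $|n|>K$. For large $j$ this sequence lies in $\cX(I_j)$. The areas are uniformly bounded, so $B_j\cA\to0$. Using lemma \ref{THMmaximum}, and letting first $j$ and then $K$ tend to infinity, we get
\[ \liminf_j\cG_{B_j}(x^j)\ge\cG_0(x^0(s))=-2ae . \]
The terms of $\cG_{B_j}$ are non-positive. By Fatou's lemma the chords of $x$ satisfy $\sum_n(\ell_n-2a)\ge-2ae$. In particular they tend to the major axis as $n\to\pm\infty$. Monotonicity and $x_0=s$ then give $x\in\cX((0,\pi))$, and so $x=x^0(s)$ by lemma \ref{THMfocal}.

The terms of $\cA(x^j)$ with $i\ge K$ or $i<-K$ have total size at most a fixed multiple of
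\[ \big(q_j-x^j_{2K}+2\pi K\big)+\big(x^j_{-2K}+2\pi K-p_j\big). \]
The limit of this as $j\to\infty$ tends to zero as $K\to\infty$. This proves the claim.

Passing to the limit in (\ref{EQNcriterion}) gives $\cA(x^0(s))\le\cA(x^0(s'))$ for all $s,s'\in(0,\pi)$. This contradicts lemma \ref{THMfocal}.
\end{proof}

Theorem \ref{THMellipse}(i) follows from proposition \ref{THMnear} and lemma \ref{THMforward}.

\subsection{Fields close to the minimal curvature}

Before continuing in $B$, we deal with the ends of the interval $(-\kappa,\kappa)$.

\begin{proof}[Proof of theorem \ref{THMglancing}]
In a disc the angle $\theta$ is conserved and the entropy is zero. Let $\Omega$ be any other table. By (\ref{EQNreversal}) it is enough to rule out a sequence $0<B_j\uparrow\kappa$ with $h(\Omega,B_j)=0$.

Choose $s_0$ and a small $\varepsilon>0$ such that $k(s_0)=\kappa$ and $k>\kappa$ on $(s_0,s_0+\varepsilon]$. Since $D<2/\kappa$, the functions $\theta$, $\theta'$ and $L$ extend continuously to $B=\kappa$. By the strict inequalities following (\ref{EQNblaschke}),
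\begin{equation}\label{EQNstrict}
0<\theta,\theta'<\pi\qquad\text{for } s_0\le s<s'\le s_0+\varepsilon \text{ and } 0\le B\le\kappa .
\end{equation}
For each $j$ and $\omega\in(0,1)$ take an invariant graph of $T_{B_j}$ with rotation number $\omega$. Let $f$ be the map on it and $\theta_{j,\omega}$ its height over $s_0$.

First, $f(s_0)-s_0\to0$ as $\omega\to0$, uniformly in $j$. Some $s$ has $f(s)-s\le\omega\Lambda$. The equality case of (\ref{EQNcalibration}) at this $s$ gives $c\le C\omega$, with $C$ independent of $j$ and $\omega$. For $s_0<t<s_1=f(s_0)$, lemma \ref{THMcalibration} then gives
\[ \int_{s_0}^t\!\int_t^{s_1}\partial_1\partial_2L\;ds'\,ds=L(s_0,t)+L(t,s_1)-L(s_0,s_1)\le c\le C\omega . \]
If $s_1\ge s_0+\rho$ with $0<\rho<\varepsilon$, take $t=s_0+\rho/2$. By (\ref{EQNgenerating}) and (\ref{EQNstrict}) the integral has a positive lower bound depending only on $\rho$. So this cannot happen for small $\omega$.

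Second, $\inf_j\theta_{j,\omega}>0$ for each fixed $\omega$. Suppose instead that $\theta_{j,\omega}\to0$ along a subsequence. Since $\theta(s,s')$ increases with $s'$, (\ref{EQNstrict}) forces $f(s_0)\to s_0$, and then the angle at $f(s_0)$ tends to zero as well. By induction $f^n(s_0)\to s_0$ for each $n$. Taking $n>1/\omega$ contradicts the value of the rotation number.

For each $\omega$ we can therefore choose $j$ with $\kappa-B_j\le\theta_{j,\omega}$. Let $\omega\to0$ and apply (\ref{EQNmirror}) at $s_0$, with $\theta=\theta_{j,\omega}$. By the first step $\ell_+\to0$ and $\theta\to0$. The quantity
\[ \frac{\kappa-B_j\cos\theta}{\sin\theta}\le\frac{\theta+\kappa(1-\cos\theta)}{\sin\theta} \]
stays bounded. On the other hand $\mu(\ell_+)\to\infty$, while $\mu(\ell_-)$ is bounded below because $\cos\delta\ge\sqrt{1-\kappa^2D^2/4}>0$. This contradicts (\ref{EQNmirror}).
\end{proof}

\subsection{Continuation in the field}

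The following alternative is modelled on the one proved by Arnaud, Massetti and Sorrentino \cite{ams} for circles of periodic points.

\begin{proposition}\label{THMalternative}
Let $\Omega$ be an analytic table with only one diameter, and suppose that this is a non-degenerate maximum of the chord length. Then $Z(\Omega)$ is either discrete in $(-\kappa,\kappa)$ or equal to $(-\kappa,\kappa)$.
\end{proposition}

\begin{proof}
The set $Z(\Omega)$ is closed. By connectedness it is enough to show that it contains a neighbourhood of each of its accumulation points $B_*\in(-\kappa,\kappa)$.

Let $I=(p,q)$ be a gap, so that $q=\sigma(p)$. The period-two action $2g_B(\ell)$ has a non-degenerate maximum at the diameter for every weak $B$. The corresponding points $z_p(B)$ and $z_q(B)$ over $p$ and $q$ are therefore hyperbolic fixed points of $T_B^2$, with positive multipliers \cite{mackay-meiss}. Their invariant manifolds have parametrizations which are analytic immersions and depend analytically on $B$.

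If $B\in Z(\Omega)$, then by lemma \ref{THMmaximum} every point of a forward circle over $I$ tends to $z_p$ in the past and to $z_q$ in the future under $T_B^2$. So this arc is the branch of $W^u(z_p)$ which leaves to the right, and also the branch of $W^s(z_q)$ which arrives from the left. As the arc is a Lipschitz graph, neither branch has a vertical tangent, even at the fixed point.

Apply this to $B_*$, and choose $s_1,s_2\in I$ with $s_2>f^2(s_1)-\Lambda$. For $B$ near $B_*$, the unstable branch begins with the graph of a function $\Theta^u_B$ on $[p,s_2]$. The stable branch ends with the graph of a function $\Theta^s_B$ on $[s_1,q]$. Both are analytic in $(s,B)$. They agree on $[s_1,s_2]$ whenever $B\in Z(\Omega)$ is near $B_*$. Such $B$ accumulate at $B_*$, so the two functions agree there for all $B$ near $B_*$.

Together they form a graph $\Gamma_B$ over $[p,q]$ which joins $z_p$ to $z_q$. The overlap contains a fundamental domain, so $T_B^2$ preserves $\Gamma_B$ and moves its interior points towards $z_q$. The arc $\Gamma_B$ is $C^1$ close to $\Gamma_{B_*}$, and so $T_B\Gamma_B$ is a graph over $[q,p+\Lambda]$. Thus $\Gamma_B\cup T_B\Gamma_B$ is a forward circle.
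\end{proof}

\begin{proof}[Proof of theorem \ref{THMellipse}(ii)]
The major axis is the only diameter of $E$. It is non-degenerate, since the curvature $a/b^2$ at its ends exceeds $2/D=1/a$. So let $\Omega\in\cU$ be any table as in proposition \ref{THMalternative}.

By proposition \ref{THMnear}, $Z(\Omega)$ is not the whole interval, and hence is discrete. The weak fields with zero entropy lie in $Z(\Omega)$ by lemma \ref{THMforward}. By theorem \ref{THMglancing} they also lie in a compact subset of $(-\kappa,\kappa)$. There are therefore only finitely many.
\end{proof}

\section{Thin tables}\label{SECTthin}

Suppose that theorem \ref{THMthin} is false. After rescaling and using (\ref{EQNreversal}), there is a sequence of tables with $D=2$ and area tending to zero, each having zero entropy in some field $0<B<\kappa$. We omit the index, and the symbols $o(\cdot)$ refer to this sequence.

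Choose co-ordinates $(\xi,\eta)$ in which the \emph{tips} $(\pm1,0)$ are the ends of a diameter, and write
\[ \Omega=\{|\xi|\le1,\ y_-(\xi)\le\eta\le y_+(\xi)\},\qquad w=\max y_+-\min y_- . \]
Then $w\le\operatorname{area}(\Omega)=o(1)$. After a rotation by $\pi$ if necessary, $\max y_+\ge w/2$, and so by concavity
\begin{equation}\label{EQNheight}
y_+(0)\ge w/4 .
\end{equation}
The disc of radius $1/\kappa$ touching $\Omega$ at its highest point contains both tips. Hence $B<\kappa\le2w$.

The ends of all diameters are within $o(1)$ of the tips. Let $I=(p,q)$ be the gap containing $(0,y_+(0))$. Then $\gamma(p)$ and $\gamma(q')$ tend to the right tip, while $\gamma(q)$ and $\gamma(p')$ tend to the left tip. By (\ref{EQNorder}), over any fixed compact subset of $(-1,1)$ the upper boundary eventually lies in $I$, and the lower boundary in $(p',q')$.

The plan is to show that the area swept out by an orbit is, to leading order, the height of its one impact away from the tips. Inequality (\ref{EQNcriterion}) then makes the top of the table flat, which is incompatible with (\ref{EQNmirror}).

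\subsection{The shape of the heteroclinic orbits}

\begin{lemma}\label{THMonevertex}
Let $x=x^{\pm B}(s)$ with $s\in I$, and let $X_n=(\xi_n,\eta_n)$. There is an index $m$ such that, uniformly in $s$ and $n$,
\[ \xi_{m+1}=(-1)^m+o(1),\qquad \xi_{m-1}=-(-1)^m+o(1), \]
and $|\xi_n|=1-o(1)$ for all $n\ne m$.
\end{lemma}

\begin{proof}
Consider the element of $\cX(I)$ which follows the diameter through $\gamma(p)$ for $n\le0$, and the diameter through $\gamma(q)$ for $n\ge1$. All but one of its chords have length $2$, so it has $\cG_B\ge-2$. Now $B\cA=o(1)$ on $\cX(I)$, and $g_B'\ge1-o(1)$ on $[0,2]$. So lemma \ref{THMmaximum} gives
\begin{equation}\label{EQNloss}
\sum_n(2-\ell_n)\le2+o(1).
\end{equation}

The numbers $d_n=(-1)^n(\xi_n-\xi_{n+1})$ have a positive limit as $n\to-\infty$ and a negative limit as $n\to+\infty$. Choose $m$ with $d_{m-1}\ge0\ge d_m$. Then
\[ \ell_{m-1}+\ell_m\le d_{m-1}-d_m+2w=(-1)^m(\xi_{m+1}-\xi_{m-1})+2w\le2+2w . \]
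These two chords already contribute $2-o(1)$ to (\ref{EQNloss}). Hence $(-1)^m(\xi_{m+1}-\xi_{m-1})=2-o(1)$, and all the other chords have length $2-o(1)$. Every impact point except $X_m$ is an end of one of those.
\end{proof}

Next we integrate (\ref{EQNmirror}) along the boundary, in the spirit of Gutkin and Katok \cite{gutkin-katok}.

\begin{lemma}\label{THMpointed}
Points of $\Omega$ with $|\xi|=1-o(1)$ have $\eta=o(w)$. Moreover, for each fixed $t\in(0,1)$,
\begin{equation}\label{EQNintercept}
y_+(1-t)+t\,y_+'(1-t)\le\frac{40\,w}{\log(1/t)}+o(w).
\end{equation}
\end{lemma}

\begin{proof}
Since $B=o(1)$, we have $\mu(\ell)\ge1/(2\ell)$ for all chords. Since $B<k$, the right side of (\ref{EQNmirror}) is at most $4k$. Thus at each point of a forward circle $\sin\theta\le8k\ell$, where $\ell$ is the length of either adjacent chord. The angle between that chord and the tangent is $\theta+\delta$, and $\sin\delta\le k\ell/2$. Therefore
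\begin{equation}\label{EQNdistance}
\text{the other end of the chord lies within $9k\ell^2$ of the tangent line.}
\end{equation}

Let $Y$ be the height of $\gamma(p)$. For $\xi\ge0$, convexity gives $y_-'\ge-w$ and $y_+'\le w$. So along an anticlockwise boundary arc which stays within $o(1)$ of the right tip, the height can fall by at most $o(w)$. In view of (\ref{EQNorder}), points of $(p',q')$ within $o(1)$ of the right tip have height at most $Y+o(w)$. Likewise, points of $I$ within $o(1)$ of that tip have height at least $Y-o(w)$.

Fix $t$, and let $s$ be the point of the upper boundary over $\xi\in[0,1-t]$. For the orbit $x^B(s)$, lemma \ref{THMonevertex} must hold with $m=0$. Hence
\[ \xi_1=1-o(1),\qquad \eta_1\le Y+o(w),\qquad \ell_0=1-\xi+o(1), \]
uniformly in $\xi$. Put
\[ \Phi(\xi)=y_+(\xi)+(1-\xi)\,y_+'(\xi)-Y . \]
On $[0,1-t]$ we have $y_+'=O(w)$ and $k\le-y_+''$. So (\ref{EQNdistance}) eventually gives
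\[ \Phi(\xi)-o(w)\le-10(1-\xi)^2y_+''(\xi)=-10(1-\xi)\,\Phi'(\xi). \]
The function $\Phi$ is decreasing, and $\Phi(0)\le3w$. Also $\Phi\ge-w$, because each tangent to the upper boundary passes above the tip. Dividing by $1-\xi$ and integrating over $[0,1-t]$, we obtain
\begin{equation}\label{EQNphi}
\Phi(1-t)\le\frac{40\,w}{\log(1/t)}+o(w).
\end{equation}

The table lies below its tangent at $1-t$, whose slope is $O(w)$. As $t$ is arbitrary, (\ref{EQNphi}) shows that points of $\Omega$ with $\xi=1-o(1)$ have $\eta\le Y+o(w)$.

A point of the lower boundary over $[0,1-t]$ is the impact $X_1$ of some orbit $x^B(s)$. By lemma \ref{THMonevertex}, now with $m=1$, the previous impact is a point of $I$ within $o(1)$ of the right tip. The same argument, applied to the incoming chord, shows that points with $\xi=1-o(1)$ have $\eta\ge Y-o(w)$.

The tip itself is such a point, so $Y=o(w)$. This proves the first claim at the right tip, and turns (\ref{EQNphi}) into (\ref{EQNintercept}). The left tip is treated in the same way, with $\gamma(q)$ in place of $\gamma(p)$ and the two chords exchanged.
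\end{proof}

\subsection{Proof of theorem \ref{THMthin}}

Fix $\xi\in(-1,1)$, let $s$ be the point of the upper boundary over $\xi$, and let $x=x^{\pm B}(s)$. In co-ordinates, (\ref{EQNarea}) reads
\[ 2\cA(x)=\sum_i(\xi_{2i}-\xi_{2i+2})\,\eta_{2i+1}-\sum_i(\eta_{2i}-\eta_{2i+2})\,\xi_{2i+1}. \]
Lemma \ref{THMonevertex} holds with $m=0$. So by lemma \ref{THMpointed}, $\eta_n=o(w)$ uniformly for $n\ne0$. The total variation of $\xi_{2i}$ is at most $4$, and hence the first sum is $o(w)$.

The points $X_{2i}$ with $i\le-1$ move monotonically along a convex arc of height $o(w)$ at the right tip. Those with $i\ge1$ do the same at the left tip. So the terms of the second sum with $i\ne-1,0$ total $o(w)$. As $\xi_{\pm1}=\pm1+o(1)$, each of the two remaining terms equals $y_+(\xi)+o(w)$. For either sign of the field, therefore,
\[ \cA(x^{\pm B}(s))=-y_+(\xi)+o(w). \]

Proposition \ref{THMcriterion} now gives $y_+(\xi)\ge y_+(\xi')-o(w)$ for all fixed $\xi,\xi'\in(-1,1)$. Thus $y_+(\xi)=y_+(0)+o(w)$ for each fixed $\xi$, and by concavity $y_+'(\xi)=o(w)$. Substituting in (\ref{EQNintercept}) and using (\ref{EQNheight}), we find
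\[ \frac w4\le\frac{40\,w}{\log(1/t)}+o(w) \]
for every fixed $t\in(0,1)$. This is false when $\log(1/t)>160$, and theorem \ref{THMthin} is proved.

\end{document}
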